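\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rL}{\mathbf L}
\newcommand{\rV}{\mathbf V}
\newcommand{\dP}{\mathbb P}
\newcommand{\dQ}{\mathbb Q}
\newcommand{\dS}{\mathbb S}
\newcommand{\dT}{\mathbb T}
\newcommand{\Eo}{\mathsf E_0}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\Fu}{\mathbf{Fu}}
\newcommand{\Ma}{\mathbf{Ma}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\sq}{\subseteq}
\newcommand{\om}{\omega}
\newcommand{\bS}{\boldsymbol\Sigma}
\newcommand{\bD}{\boldsymbol\Delta}
\newcommand{\bP}{\boldsymbol\Pi}

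\begin{document}

\title{A countable definable set with no definable elements
in models with regularity properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We define two generic extensions of $\rL$, each with a lightface
$\Pi^1_2$ $\Eo$-class that has no ordinal-definable element. In the
first, all real-ordinal definable sets of reals have the Baire
property. In the second, the additivity of measure equals the
continuum, which is arbitrarily large, and all $\bD^1_3$ sets are
measurable and have the Baire property. We also prove in $\ZFC$ that
a countable $\Pi^1_2$ set can have an element that is not
ordinal-definable only if $\mathfrak p=\om_1=\om_1^{\rL[r]}$ for some
real $r$. Hence $\bS^1_3$ measurability is out of reach, and the two
models cannot be merged.
\end{abstract}

\section{Introduction}

A non-empty OD (ordinal-definable) set of reals may lack OD elements
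even if it is countable. Kanovei and Lyubetsky \cite{KL17} proved
this by confirming a conjecture of Enayat \cite{En}: the
finite-support product of $\om$ copies of Jensen's forcing
\cite{Jen} adds to $\rL$ a countable $\Pi^1_2$ set with no OD
element. On the other hand, every countable OD set of reals consists
of OD reals in the Solovay model \cite{KL18b}, where all ROD
(real-ordinal definable) sets are measurable and have the Baire
property. How much regularity of definable sets is compatible with a
countable $\Pi^1_2$ counterexample?

The theorem of \cite{KL17} has been strengthened in several ways. The
set can be a class of the relation $\Eo$ of eventual equality on
$2^\om$ \cite{KL15}. Such a class can first appear at any prescribed
level $\Pi^1_n$, $n\ge3$ \cite{KL18a}. There can be a planar
$\Pi^1_2$ set with countable sections and no ROD uniformization
\cite{KL16}; see \cite{KL26} for a recent application. An OD
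$\Eo$-class without OD elements can also survive the addition of a
Cohen real \cite{KL21}. All these models come from Jensen-type
forcings and their products, with a Cohen factor in the last case. We
know of no earlier model with a countable $\Pi^1_2$ counterexample in
which even the $\bS^1_2$ sets were shown to be measurable, or to have
the Baire property.

Our main theorem keeps the optimal complexity $\Pi^1_2$ and the
$\Eo$-structure, and adds regularity. It needs no large cardinals.

\begin{theorem}\label{main}
There is a CCC forcing $\dP\in\rL$ with the following property. If a
real $a$ is $\dP$-generic over $\rL$, then $\rL[a]$ has generic
extensions of both kinds below, in each of which the $\Eo$-class of
$a$ is a lightface $\Pi^1_2$ set with no OD elements.
\begin{enumerate}
\item[\rm(I)] Every ROD set of reals has the Baire property.
\item[\rm(II)] Cardinals are preserved,
$\add(\mathcal N)=2^{\aleph_0}=\kappa$, and every $\bD^1_3$ set is
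Lebesgue measurable and has the Baire property. Here
$\kappa\ge\om_2$ is any regular cardinal of $\rL$ given in advance.
\end{enumerate}
\end{theorem}

As usual, $\add(\mathcal N)$ is the additivity of the null ideal, so
in (II) all cardinals of Cicho\'n's diagram equal $\kappa$. The
pseudo-intersection number $\mathfrak p$ behaves differently.

\begin{theorem}[$\ZFC$]\label{obs}
If a countable $\Pi^1_2$ set of reals has a non-OD element, then
$\mathfrak p=\om_1$, and $\om_1^{\rL[r]}=\om_1$ for some real $r$.
\end{theorem}

\begin{corollary}\label{cor}
Each of the following implies that all countable $\Pi^1_2$ sets
consist of OD reals$:$
\begin{enumerate}
\item[\rm(a)] Martin's axiom for $\aleph_1$ dense sets in
$\sigma$-centered forcings$;$
\item[\rm(b)] all $\bS^1_3$ sets are measurable$;$
\item[\rm(c)] all $\bS^1_2$ sets are measurable and all $\bS^1_3$
sets have the Baire property$;$
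\item[\rm(d)] every uncountable $\bP^1_1$ set has a perfect subset.
\end{enumerate}
\end{corollary}

Thus Theorem~\ref{main} is sharp in several respects. In (I), the
Baire property cannot be replaced by measurability or by the perfect
set property, and $\bS^1_2$ measurability cannot be added. In (II),
$\bD^1_3$ cannot be replaced by $\bS^1_3$ for either property, and
$\add(\mathcal N)$ cannot be replaced by $\mathfrak p$.

The construction of $\dP$ by successively generic levels is Jensen's
\cite{Jen}. The use of Silver conditions closed under finite changes
comes from \cite{KL15}. We put just one condition, up to finite
changes, on each level. Then $\dP$ is the usual forcing that
separates an $(\om_1,\om_1)$-gap, and the generic real is unique
modulo $\Eo$ as long as a certain tower has no pseudo-intersection.
So our task is to preserve this tower without making $a$ definable.

The regularity statements in (I) and (II) are, by themselves, known
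to be consistent. Model (I) is a version of Shelah's model
\cite{Sh}. We rebuild it by a homogeneous forcing, using a simplified
relative of Shelah's sweetness and of Stern's topological sweetness
\cite{St}. Lemma~\ref{swtower} extends the preservation of towers by
Hechler forcing, due to Baumgartner and Dordal \cite{BD}. Model (II)
rests on the work of Judah and Shelah on Suslin forcing \cite{JS88}
and $\bD^1_3$ sets \cite{JS93}. Theorem~\ref{obs} combines
Vop\v enka's forcing by OD sets with the Shoenfield tree.

\section{Chains of partial functions}

Reals are elements of $2^\om$. By a \emph{partial function} we mean a
map $p:\dom p\to2$ with $\dom p\sq\om$, viewed as a set of pairs. Its
\emph{free set} is $F(p)=\om\setminus\dom p$. We write $p\sq^*q$ if
$p\setminus q$ is finite, and $p=^*q$ if $p\sq^*q\sq^*p$. Two partial
functions \emph{conflict} if their union is not a function. ``Almost
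all'' means all but finitely many. In any forcing, $p\le q$ means
that $p$ is stronger.

We fix a finite fragment $\ZFC^*$ of $\ZFC$, large enough for the
forcing and absoluteness arguments below to apply to its transitive
models and to their generic extensions.

\begin{definition}
A \emph{chain} is a non-empty $\sq^*$-increasing sequence
$\langle p_\xi\rangle_{\xi<\alpha}$ of partial functions with
infinite free sets. Its \emph{forcing} is
$P=\{p:\exists\xi<\alpha\,(p=^*p_\xi)\}$, where larger functions are
stronger.
\end{definition}

The forcing $P$ of a chain has two evident properties.
\begin{enumerate}
\item[(1)] $P$ is closed under adding, deleting or changing finitely
many values.
\item[(2)] If $p,q\in P$ then $r=p\cup(q\res F(p))$ belongs to $P$,
$p\sq r$, and $q\sq^*r$.
\end{enumerate}
Generic filters on $P$ have the form $\{p\in P:p\sq x\}$ for a real
$x$. A real is $P$-generic over a model $M$ iff it includes a member
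of each dense set $D\in M$. Flipping finitely many digits is an
automorphism of $P$. Hence a finite change of a generic real is
generic and gives the same extension.

\begin{definition}
The \emph{fusion forcing} $\Fu(P)$ consists of all pairs $(m,p)$ with
$m<\om$ and $p\in P$. We let $(m',p')\le(m,p)$ iff $m'\ge m$,
$p'\supseteq p$, and $p'\res m=p\res m$. A partial function $u$
\emph{obeys} $(m,p)$ if $p\sq u$ and $p\res m=u\res m$.

The \emph{Mathias forcing} $\Ma(P)$ consists of all pairs $(m,E)$
with $m<\om$ and $E=F(p)$ for some $p\in P$. We let
$(m',E')\le(m,E)$ iff $m'\ge m$, $E'\sq E$, and $E'\cap m=E\cap m$. A
set $F\sq\om$ \emph{obeys} $(m,E)$ if $F\sq E$ and
$F\cap m=E\cap m$.

We call $u$, or $F$, \emph{generic} over a model if it obeys a member
of each dense set of that model. The conditions obeyed then form a
generic filter.
\end{definition}

\begin{lemma}\label{ad}
Let $N$ be a countable transitive model containing $P$, and let
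$(m,E)\in\Ma(P)$. There are continuum many pairwise almost disjoint
infinite sets that obey $(m,E)$ and are $\Ma(P)$-generic over $N$.
\end{lemma}

\begin{proof}
List the dense sets of $N$ as $D_0,D_1,\dots$\,. We define conditions
$(m_s,E_s)$, $s\in2^{<\om}$, one at a time in order of the length of
$s$. The empty string gets $(m,E)$. If $s$ is an immediate successor
of $t\in2^n$, take $\ell_s$ greater than all numbers $m_{s'}$ defined
so far. Then choose $(m_s,E_s)\in D_n$ below the condition
$(\ell_s,E_t\setminus[m_t,\ell_s))\le(m_t,E_t)$.

For $x\in2^\om$ the set $F^x=\bigcap_nE_{x\res n}$ obeys every
$(m_{x\res n},E_{x\res n})$. So it is generic, and in particular
infinite. Its elements $\ge m$ lie in the intervals $[\ell_s,m_s)$,
$\varnothing\ne s\subset x$. These intervals are disjoint for
different $s$, so $F^x\cap F^y$ is finite for $x\ne y$.
\end{proof}

\section{Generic extension of a chain}

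In this section $M$ is a countable transitive model of $\ZFC^*$, and
$P$ is the forcing of a chain in $M$. We fix a partial function $u$
that is $\Fu(P)$-generic over $M$. It exists: take the union along a
decreasing sequence of conditions that meets all dense sets of $M$.

\begin{lemma}\label{seal}
\begin{enumerate}
\item[\rm(i)] $F(u)$ is infinite, and $p\sq^*u$ for all $p\in P$.
\item[\rm(ii)] If $D\in M$ is pre-dense in $P$ and $u\sq^*q$, then
some finite extension of the partial function $q$ includes a member
of $D$.
\item[\rm(iii)] Every real $x$ with $u\sq^*x$, in any extension of
the universe, is $P$-generic over $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For each $k$, the conditions $(m,p)$ with
$F(p)\cap[k,m)\ne\varnothing$ are dense. For each $q\in P$, those
with $q\sq^*p$ are dense by (1) and (2).

(ii) Fix $k$ with $u\res[k,\om)\sq q$. Consider the conditions
$(m,p)$ such that $m\ge k$ and, for every $t\in2^m$, the function
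$t\cup(p\res[m,\om))$ includes a member of $D$. They are dense.
Indeed, start with any $(m,p)$, $m\ge k$, and treat the strings
$t\in2^m$ in turn. For each $t$ choose $r\in P$ that includes both
$t\cup(p\res[m,\om))$ and a member of $D$, and replace $p$ by
$(p\res m)\cup(r\res[m,\om))$.

So $u$ obeys such a condition $(m,p)$. Any extension of $q$ that is
defined on all of $m$ then includes a member of $D$.

(iii) The argument for (ii) applies to $q=x$.
\end{proof}

By (i), adding $u$ as the last term gives a longer chain. Its forcing
is $P'=P\cup\{v:v=^*u\}$, and the functions $v=^*u$ are dense in
$P'$. The next lemma says that the free set of $u$ remains generic
after a generic real is adjoined.

\begin{lemma}\label{free}
Let $M'\supseteq M$ be a transitive model of $\ZFC^*$ containing $u$,
and let $x$ be $P'$-generic over $M'$. Then $x$ is $P$-generic over
$M$, and $F(u)$ is $\Ma(P)$-generic over $M[x]$.
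\end{lemma}

\begin{proof}
We have $u\sq^*x$, so the first claim is Lemma~\ref{seal}(iii). After
a finite change of $x$ we may assume $u\sq x$. Let $\dot D\in M$ be a
$P$-name forced to be an open dense subset of $\Ma(P)$. Let $T\in M$
be the set of triples $(m,p,t)$ such that $p\in P$,
$p\res m\sq t\in2^m$, and
\[
t\cup p\ \text{ forces over $M$ that }\ (m,F(p))\in\dot D.
\]
Call $t$ \emph{good} if $(m,p,t)\in T$ for some $(m,p)$ obeyed by
$u$. It suffices to find a good $t\subset x$. For then
$t\cup p\sq x$, so $(m,F(p))\in\dot D[x]$, and $F(u)$ obeys this
condition.

We claim that \emph{every string $t_0\in2^k$ not conflicting with $u$
extends to a good string}. Let $\Delta\in M$ be the set of all
$(m,p)\in\Fu(P)$ such that either $p$ conflicts with $t_0$, or
$(m,p,t)\in T$ for some $t\supseteq t_0$. By the genericity of $u$,
it is enough to show that $\Delta$ is dense.

Take $(m,p)$, where we may assume that $m\ge k$ and $p$ does not
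conflict with $t_0$. Pick $t\in2^m$ including $t_0\cup(p\res m)$.
There are $r\in P$, $r\supseteq t\cup p$, and $(m',E)\le(m,F(p))$
such that $r$ forces $(m',E)\in\dot D$. By (1) and (2) we can extend
$r$ so that $F(r)\sq E\setminus m'$. Put $t'=r\res m'$, and obtain
$p'$ from $r$ by deleting the values on $E\cap m'$.

Since $E\sq F(p)$ and $E\cap m=F(p)\cap m$, we have
$(m',p')\le(m,p)$. Also $(m',F(p'))\le(m',E)$ and $t'\cup p'=r$. As
$\dot D$ is open, $(m',p',t')\in T$. Thus $(m',p')\in\Delta$, and the
claim is proved.

The set of good strings belongs to $M'$. By the claim, the conditions
in $P'$ that conflict with $u$ or include a good string are dense in
$P'$. Hence $x$ includes such a condition. Since $u\sq x$, it
includes a good string.
\end{proof}

\section{The forcing}

\begin{definition}[in $\rL$]\label{def}
We define a chain $\langle p_\alpha\rangle_{\alpha<\om_1}$ by
induction. Let $p_0=\varnothing$. For $0<\alpha<\om_1$, let
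$\dP_\alpha$ be the forcing of $\langle p_\xi\rangle_{\xi<\alpha}$.
Let $M_\alpha$ be the least model $\rL_\mu$ of $\ZFC^*$ that contains
this sequence and in which $\alpha$ is countable. It is countable, by
reflection and condensation. Let $p_\alpha$ be the $<_\rL$-least
partial function $\Fu(\dP_\alpha)$-generic over $M_\alpha$.

Put $\dP=\bigcup_\alpha\dP_\alpha$ and $F_\alpha=F(p_\alpha)$. The
$\sq^*$-decreasing sequence $\langle F_\alpha\rangle$ will be called
\emph{the tower}.
\end{definition}

Note that $M_\alpha\sq M_\beta$ for $\alpha\le\beta$.

\begin{lemma}[in $\rL$]\label{ccc}
The forcing $\dP$ satisfies CCC.
\end{lemma}

\begin{proof}
Let $A$ be a maximal antichain. Take a countable elementary submodel
of $\rL_{\om_2}$ containing $A$ and the chain. Let $\rL_\beta$ be its
transitive collapse and $\alpha=\om_1^{\rL_\beta}$. Then
$A\cap\dP_\alpha$ belongs to $\rL_\beta$ and is pre-dense in
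$\dP_\alpha$. As $\alpha$ is countable in $M_\alpha$, we have
$\rL_\beta\sq M_\alpha$.

Any condition in $\dP$ extends to a condition $q$ with
$p_\alpha\sq^*q$. By Lemma~\ref{seal}(ii), $q$ is compatible with a
member of $A\cap\dP_\alpha$. So $A=A\cap\dP_\alpha$ is countable.
\end{proof}

Now, in an arbitrary universe, put
\[
X=\{x\in2^\om:\ p_\alpha\sq^*x\text{ for all }\alpha<\om_1^\rL\}.
\]
Say that the tower is \emph{unfilled} if no infinite $z\sq\om$
satisfies $z\sq^*F_\alpha$ for all $\alpha<\om_1^\rL$.

\begin{lemma}\label{X}
The set $X$ is $\Pi^1_2$. If $x\in X$ and the tower is unfilled, then
$X$ is the $\Eo$-class of $x$.
\end{lemma}

\begin{proof}
The recursion of Definition~\ref{def} is absolute for models
$\rL_\beta$ of $\ZFC^*$. So $p$ is a term of the chain iff some
countable such model contains a sequence that ends with $p$ and
satisfies the recursion there. This is a $\Sigma^1_2$ property of
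$p$, and therefore $X$ is $\Pi^1_2$.

Clearly $X$ is closed under finite changes. If $x,y\in X$ then
$\{n:x(n)\ne y(n)\}\sq^*F_\alpha$ for all $\alpha$, which gives the
second claim.
\end{proof}

\section{The ground model}

From now on, up to the end of Section~\ref{second}, $a$ is a real
$\dP$-generic over $\rL$, and $\rV=\rL[a]$. Then $a\in X$. The model
$\rV$ has the same cardinals as $\rL$ and satisfies GCH.

\begin{lemma}[in $\rV$]\label{ground}
\begin{enumerate}
\item[\rm(i)] The real $a$ is not OD.
\item[\rm(ii)] For $0<\alpha<\om_1$, the real $a$ is
$\dP_\alpha$-generic over $M_\alpha$, and $F_\alpha$ is
$\Ma(\dP_\alpha)$-generic over $M_\alpha[a]$.
\item[\rm(iii)] Every real belongs to $M_\alpha[a]$ for all large
enough $\alpha<\om_1$.
\item[\rm(iv)] The tower is unfilled.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $p\sq a$ forces the generic real to be the only
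solution of a given formula with ordinal parameters. Changing $a$ at
one point of $F(p)$ gives another solution in the same model.

(ii) By Lemma~\ref{seal}(iii), $a$ is $\dP_{\alpha+1}$-generic over
$M_{\alpha+1}$. Apply Lemma~\ref{free}.

(iii) By CCC, every real has a name that is hereditarily countable in
$\rL$. For large $\alpha$ this is a $\dP_\alpha$-name in $M_\alpha$.

(iv) Let $z\in M_\alpha[a]$ be an infinite subset of $\om$. For each
$k$, the conditions $(m,E)$ with $z\setminus k\not\sq E$ are dense in
$\Ma(\dP_\alpha)$. So $z\not\sq^*F_\alpha$ by (ii).
\end{proof}

If one element of an $\Eo$-class is OD then all of them are. By
Lemma~\ref{X}, it therefore remains to find extensions of $\rV$ as in
(I) and (II) \emph{in which the tower is unfilled and $a$ is not OD}.

\section{Semisweet forcing}

In this section \textbf{we argue in $\rV$}.

\begin{definition}\label{ssw}
A forcing $Q$ is \emph{semisweet} if there are a second countable
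space $\Omega$ and a map $d\mapsto[d]$ of $\Omega$ onto a dense
subset of $Q$ with the following property. Whenever $d_i\to d$ in
$\Omega$, the condition $[d]$ forces that almost all $[d_i]$ belong
to the generic filter.
\end{definition}

This property passes from a forcing to its Boolean completion, and
from two forcings to their disjoint sum.

\begin{lemma}\label{swccc}
Semisweet forcings satisfy CCC.
\end{lemma}

\begin{proof}
Any uncountable subset of $\Omega$ contains a point $d$ that is the
limit of a sequence of its other points $d_i$. Then $[d]$ is
compatible with some $[d_i]$.
\end{proof}

\begin{lemma}\label{swtower}
The tower remains unfilled in any semisweet extension of $\rV$.
\end{lemma}

\begin{proof}
Let $\dot z$ be forced to be an infinite subset of $\om$. For each
$U$ in a countable base of $\Omega$, put
\[
Z_U=\{n:\text{there is no $d\in U$ such that $[d]$ forces }
n\notin\dot z\}.
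\]
We claim that every $d$ has a basic neighbourhood $U$ with $Z_U$
infinite. Otherwise take a decreasing base
$U_0\supseteq U_1\supseteq\dots$ at $d$ and numbers $k_0<k_1<\dots$
with $Z_{U_j}\sq k_j$. For $n\in[k_j,k_{j+1})$ choose $d_n\in U_j$
such that $[d_n]$ forces $n\notin\dot z$. Then $d_n\to d$, so $[d]$
forces that $\dot z$ is finite. This is a contradiction.

By Lemma~\ref{ground}(iv), there is one $\alpha<\om_1$ such that
$Z_U\not\sq^*F_\alpha$ for all of the countably many infinite sets
$Z_U$. If some $[d]$ forced $\dot z\setminus k\sq F_\alpha$, then
$Z_U\setminus k\sq F_\alpha$ would hold for every basic $U\ni d$,
contrary to the claim. So $\dot z\not\sq^*F_\alpha$ is forced.
\end{proof}

Call a complete Boolean algebra \emph{admissible} if its non-zero
elements form a semisweet forcing of size $\le\aleph_1$. By CH and
Lemma~\ref{swccc}, the completion of any semisweet forcing with a
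dense subset of size $\le\aleph_1$ is admissible.

Recall that Hechler forcing $\mathbb H$ consists of pairs
$(s,f)\in\om^{<\om}\times\om^\om$. Here $(s',f')\le(s,f)$ iff
$s'\supseteq s$, $f'\ge f$ everywhere, and $s'(n)\ge f(n)$ for
$n\in\dom s'\setminus\dom s$. It adds a dominating function and a
Cohen real.

\begin{lemma}\label{closure}
\begin{enumerate}
\item[\rm(i)] If $B_0\sq B_1\sq\dots$ are admissible, and each is a
complete subalgebra of the next, then the completion of
$\bigcup_nB_n$ is admissible.
\item[\rm(ii)] If $B$ is admissible then so is the completion of
$B*\dot{\mathbb H}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound on size is clear in both cases.

(i) Take the topological sum of the spaces for the algebras $B_n$. A
convergent sequence eventually stays in one summand, and a generic
filter on the union is generic on each $B_n$.

(ii) Let $\Omega$ be the space for $B$. Consider the arrays
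$w=\langle d_{nj},v_{nj}\rangle_{n,j<\om}$ of elements of
$\Omega\times\om$ such that each set $\{[d_{nj}]:j<\om\}$ is
pre-dense, and $v_{nj}=v_{nk}$ whenever $[d_{nj}]$ and $[d_{nk}]$ are
compatible. Such an array defines a name $\dot f_w$ for which
$[d_{nj}]$ forces $\dot f_w(n)=v_{nj}$. The triples $(d,s,w)$ form a
subspace of the second countable space
\[
\Omega\times\om^{<\om}\times(\Omega\times\om)^{\om\times\om},
\]
where $\om$ and $\om^{<\om}$ are discrete. Map $(d,s,w)$ to
$([d],(s,\dot f_w))$. The image is dense, by CCC.

Suppose that $(d^i,s^i,w^i)\to(d,s,w)$, and let $G*K$ be a generic
filter containing the image of the limit. Then $s^i=s$ and
$[d^i]\in G$ for almost all $i$. Let $f^i$ and $f$ be the values of
$\dot f_{w^i}$ and $\dot f_w$. Given $n$, take $j$ with
$[d_{nj}]\in G$. For almost all $i$ we have $[d^i_{nj}]\in G$ and
$v^i_{nj}=v_{nj}$, hence $f^i(n)=f(n)$. Thus $f^i\to f$ pointwise.

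Now argue in $\rV[G]$. Given $(s',f')\le(s,f)$, take $k$ such that
$f^i$ agrees with $f$ on $\dom s'$ for all $i\ge k$. The pointwise
supremum $f''$ of $f'$ and all $f^i$, $i\ge k$, is finite everywhere.
The condition $(s',f'')$ is below $(s',f')$ and below all $(s,f^i)$,
$i\ge k$. By density, $(s,f^i)\in K$ for almost all $i$.
\end{proof}

A \emph{real name} in an algebra $B$ is a sequence $\tau\in B^\om$.
Its value under an ultrafilter $H$ is the real $\tau[H]$ with
$\tau[H](n)=1$ iff $\tau(n)\in H$.

Let $\tau_1,\tau_2$ be real names in admissible algebras $B_1,B_2$. A
pair $(b_1,b_2)\in B_1\times B_2$ is \emph{matched} if some
set-generic extension of $\rV$ contains $\rV$-generic ultrafilters
$H_i\sq B_i$ with $b_i\in H_i$ and $\tau_1[H_1]=\tau_2[H_2]$. This is
expressible in $\rV$ by means of forcing.

\begin{lemma}[amalgamation]\label{amal}
If $(b_1,b_2)$ is matched, then there are an admissible algebra $B$,
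complete embeddings $\iota_i:B_i\to B$, and a non-zero
$b\le\iota_1(b_1)\wedge\iota_2(b_2)$ which forces that the names
$\iota_1\circ\tau_1$ and $\iota_2\circ\tau_2$ have the same value.
\end{lemma}

\begin{proof}
Let $A$ be the set of all matched pairs, ordered coordinatewise. It
is upward closed. If $D_i\sq B_i$ are dense, then
$A\cap(D_1\times D_2)$ is dense in $A$. Indeed, ultrafilters
witnessing that $(c_1,c_2)\in A$ contain elements $c'_i\le c_i$ of
$D_i$, and they also witness that $(c'_1,c'_2)\in A$.

Therefore the projections $H_1,H_2$ of a generic filter $G\sq A$ are
$\rV$-generic. As $G$ is a filter, $G=A\cap(H_1\times H_2)$. A
matched pair that decides both $\tau_1(n)$ and $\tau_2(n)$ decides
them in the same way, so $\tau_1[H_1]=\tau_2[H_2]$.

Let $\Omega_i$ be the space for $B_i$, and let $\Omega$ be the
subspace of $\Omega_1\times\Omega_2$ consisting of all $(d_1,d_2)$
with $([d_1],[d_2])\in A$. Its image is dense in $A$. Suppose that
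$(d^k_1,d^k_2)\to(d_1,d_2)$ in $\Omega$ and $([d_1],[d_2])\in G$.
Then $[d_1^k]\in H_1$ and $[d_2^k]\in H_2$ for almost all $k$, and
for these $k$ the pair $([d_1^k],[d_2^k])$ is in $G$. So $A$ is
semisweet.

The same argument shows that the full product $A'$ of the forcings
$B_1$ and $B_2$ is semisweet. Let $B$ be the completion of the
disjoint sum of $A$ and $A'$. Both summands add generic ultrafilters
$\dot H_i\sq B_i$, so the maps $\iota_i(c)=\|c\in\dot H_i\|$ are
complete homomorphisms. They are injective because of the summand
$A'$. Let $b$ be the condition $(b_1,b_2)$ of the summand $A$.
\end{proof}

\section{The first model}

Shelah's construction enumerates the amalgamations to be performed.
An enumeration in $\rV$ might single out $a$ within its class, so we
choose the sequence of algebras generically.

\begin{definition}[in $\rV$]
A \emph{ladder} is a sequence
$\sigma=\langle B_\xi\rangle_{\xi\le\delta}$, $\delta<\om_1$, of
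admissible algebras whose underlying sets are subsets of $\om_2$,
such that:
\begin{enumerate}
\item[$-$] each $B_\xi$ is a complete subalgebra of all later terms;
\item[$-$] $\bigcup_{\xi<\lambda}B_\xi$ is dense in $B_\lambda$ for
every limit $\lambda\le\delta$.
\end{enumerate}
Put $\tp\sigma=B_\delta$. Let $\dS$ be the set of ladders, ordered by
end-extension.
\end{definition}

If $\tp\sigma$ embeds completely into an admissible algebra, then a
copy of that algebra can be appended to $\sigma$. By
Lemma~\ref{closure}(i), $\dS$ is $\sigma$-closed.

Let $g\sq\dS$ be generic over $\rV$. It yields a sequence
$\langle B_\xi\rangle_{\xi<\om_1}$. As $\rV[g]$ has no new
$\om$-sequences of elements of $\rV$, each $B_\xi$ is still semisweet
there, hence CCC and complete. The union of a continuous chain of CCC
complete subalgebras is CCC (Solovay and Tennenbaum; see
\cite[Chapter~16]{Jech}). So $\bigcup_\xi B_\xi$ is CCC in $\rV[g]$.
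Let $H$ be generic for this union over $\rV[g]$. \textbf{The first
model is $\rV[g][H]$.}

This extension preserves $\om_1$, and each $H_\xi=H\cap B_\xi$ is
$\rV$-generic. By CCC, every real in $\rV[g][H]$ equals $\tau[H_\xi]$
for some $\xi<\om_1$ and some real name $\tau\in\rV$ in $B_\xi$.
Lemma~\ref{swtower} now gives:

\begin{corollary}\label{tower1}
The tower is unfilled in $\rV[g][H]$.\qed
\end{corollary}

\begin{lemma}[in {$\rV[g][H]$}]\label{comeager}
For every real $r$, the reals Cohen-generic over $\rV[r]$ form a
comeager set.
\end{lemma}

\begin{proof}
We use an argument of Truss \cite{Tr}. By Lemma~\ref{closure}(ii) and
the genericity of $g$, there is $\xi$ such that $r\in\rV[H_\xi]$ and
each of $B_{\xi+1},B_{\xi+2}$ arises from its predecessor by a
Hechler step. So there are a real $c$, Cohen over $\rV[r]$, and a
function $f\in\om^\om$ dominating over $\rV[r][c]$.

Let $O$ be an open dense set coded in $\rV[r]$. It contains all
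finite changes of $c$. Hence for each $n$ there is a least $h(n)>n$
such that every real agreeing with $c$ on $[n,h(n))$ lies in $O$. As
$h\in\rV[r][c]$, we have $h(n)\le f(n)$ for almost all $n$. Thus the
dense $G_\delta$ set
\[
\{x:\ x\text{ agrees with $c$ on $[n,f(n))$ for infinitely many }n\}
\]
is included in every such $O$.
\end{proof}

The two-step forcing that adds $g$ and $H$ has a dense subset
$\dT\in\rV$. It consists of the pairs $(\sigma,b)$ with
$\sigma\in\dS$ and $0\ne b\in\tp\sigma$, ordered coordinatewise. Note
that $\dT$ is definable in $\rV$ without parameters.

Let $\varphi(y)$ be a formula with parameters in $\rV$. Let
$Z_\varphi\in\rV$ be the set of triples $(\sigma,b,\tau)$ such that
$\tau$ is a real name in $\tp\sigma$ and $(\sigma,b)\in\dT$ forces
$\varphi(\tau[\dot H])$. A real $y$ \emph{realizes} $(\sigma,b,\tau)$
if some set-generic extension of $\rV[y]$ contains a $\rV$-generic
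ultrafilter $H'\sq\tp\sigma$ with $b\in H'$ and $\tau[H']=y$. This is
a statement of $\rV[y]$ about $y$, with parameters in $\rV$.

\begin{lemma}\label{factor}
A real $y\in\rV[g][H]$ satisfies $\varphi$ in $\rV[g][H]$ iff $y$
realizes a triple in $Z_\varphi$.
\end{lemma}

\begin{proof}
By the intermediate model theorem, $\rV[y]$ is a generic extension of
$\rV$, and $\rV[g][H]$ is a generic extension of $\rV[y]$. Suppose
that $\varphi(y)$ holds, and let $y=\tau[H_\xi]$. Some $(\sigma,b)$
in the generic filter, with $\tp\sigma\supseteq B_\xi$, forces
$\varphi(\tau[\dot H])$. Then $H\cap\tp\sigma$ shows that $y$
realizes $(\sigma,b,\tau)$. The same applies to $\neg\varphi$.

So it suffices to refute the assumption that $y$ realizes both
$(\sigma_1,b_1,\tau_1)\in Z_\varphi$ and
$(\sigma_2,b_2,\tau_2)\in Z_{\neg\varphi}$. A product forcing over
$\rV[y]$ puts both witnesses into one extension, so $(b_1,b_2)$ is
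matched. Take $B,\iota_1,\iota_2,b$ from Lemma~\ref{amal}.

For $i=1,2$, append to $\sigma_i$ a copy $C_i$ of $B$, with an
isomorphism $\pi_i:B\to C_i$ such that $\pi_i\circ\iota_i$ is the
identity on $\tp\sigma_i$. Call the new ladder $\sigma'_i$. Then
$(\sigma'_i,\pi_i(b))\le(\sigma_i,b_i)$.

The sets $C_i$ have size $\le\aleph_1$, so $\pi_2\circ\pi_1^{-1}$
extends in $\rV$ to a permutation $\pi$ of $\om_2^\rV$. Given
$(\rho,c)\le(\sigma'_1,\pi_1(b))$, replace the initial segment
$\sigma'_1$ of $\rho$ by $\sigma'_2$, and transport the remaining
algebras and the element $c$ by $\pi$. This defines an isomorphism
between the cones of $\dT$ below $(\sigma'_1,\pi_1(b))$ and
$(\sigma'_2,\pi_2(b))$.

Take a generic filter on the first cone and its image on the second.
They generate the same model. They also induce, through $\pi_1$ and
$\pi_2$, the same generic ultrafilter on $B$, and it contains $b$.
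Hence the value of $\tau_1$ under the first filter equals the value
of $\tau_2$ under the second. This real satisfies both $\varphi$ and
$\neg\varphi$ in that model, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(I)}]
Let $A=\{x:\varphi(x,r)\}$ in $\rV[g][H]$, where $r$ is a real and
the other parameters are ordinals. Code pairs of reals by reals. By
Lemma~\ref{factor}, ``$x\in A$'' is equivalent to a fixed statement
of $\rV[r][x]$ about $x$, with parameters in $\rV[r]$. Let $O$ be the
open set given by the Cohen conditions that force this statement over
$\rV[r]$. Then $A$ and $O$ agree on all reals Cohen over $\rV[r]$. By
Lemma~\ref{comeager}, $A$ has the Baire property.

Suppose that $a$ is the only real satisfying $\varphi$ in
$\rV[g][H]$, where $\varphi$ has ordinal parameters. By
Lemma~\ref{factor}, $a$ is the only real of $\rV$ that realizes a
triple in $Z_\varphi$. This is an ordinal definition of $a$ in $\rV$,
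contrary to Lemma~\ref{ground}(i). So $a$ is not OD in $\rV[g][H]$.
Corollary~\ref{tower1} and Lemma~\ref{X} complete the proof.
\end{proof}

\section{The second model}\label{second}

Let $\mu$ be the usual measure on $2^\om$. We use three Suslin CCC
forcings with parameter-free definitions:
\begin{enumerate}
\item[$-$] $R_0$, amoeba forcing: open sets of measure $<1/2$, larger
sets being stronger;
\item[$-$] $R_1$, random forcing: closed sets of positive measure;
\item[$-$] $R_2$, Cohen forcing $2^{<\om}$.
\end{enumerate}
Each adds a real that generates the extension. Amoeba forcing makes
the union of all Borel null sets coded in the ground model null
\cite[Chapter~3]{BJ}.

Each $R_i$ is the union of a definable sequence of sets $R_i^n$,
$n<\om$, of pairwise compatible conditions. For $R_0$ take the sets
$\{O\supseteq C:2\mu(O\setminus C)<1/2-\mu(C)\}$, and for $R_1$ the
sets $\{T:2\mu(T\cap C)>\mu(C)\}$, where $C$ is clopen. For $R_2$
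take singletons.

Given $e:\eta\to3$, let $\dQ_e$ be the finite-support iteration of
length $\eta$ with $R_{e(\xi)}$ at stage $\xi$. It is CCC, and its
extension is generated by the sequence
$o=\langle o_\xi\rangle_{\xi<\eta}$ of generic reals. For
$I\sq\eta$, let $e_I$ and $o_I$ be the restrictions of $e$ and $o$ to
$I$, re-indexed by the order type of $I$. We need two standard facts
on such iterations.

\begin{proposition}[Judah and Shelah \cite{JS88}]\label{js}
Let $W$ be a model of $\ZFC$ and $e:\eta\to3$, $e\in W$.
\begin{enumerate}
\item[\rm(a)] For $I\sq\eta$, $I\in W$, there is a complete embedding
of $\dQ_{e_I}$ into $\dQ_e$ whose values have supports in $I$. It
pulls each generic filter with sequence $o$ back to a generic filter
with sequence $o_I$. Every real in $W[o]$ belongs to $W[o_I]$ for
some $I\in W$ countable in $W$.
\item[\rm(b)] Let $N\sq W$ be a transitive model of $\ZFC^*$, a set
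or an inner model, such that $e\in N$ and $\eta$ is countable in $N$.
There is an embedding of $(\dQ_e)^N$ into $(\dQ_e)^W$ which pulls
each $W$-generic filter back to an $N$-generic filter with the same
sequence $o$.
\end{enumerate}
\end{proposition}

Fix a regular $\kappa\ge\om_2$. Define $e:\kappa\to3$ by
$e(\lambda+n)=n\bmod3$, where $\lambda$ is zero or a limit ordinal
and $n<\om$. Let $o$ be $\dQ_e$-generic over $\rV$. \textbf{The
second model is $\rV[o]$.}

Cardinals are preserved, and $2^{\aleph_0}\le\kappa$ by counting
names. Any family of fewer than $\kappa$ Borel null sets is coded at
a bounded stage, and a later amoeba step makes its union null. So
$\add(\mathcal N)=2^{\aleph_0}=\kappa$. The additivity of the meager
ideal is at least $\add(\mathcal N)$ \cite[Chapter~2]{BJ}, so it is
$\kappa$ as well.

\begin{lemma}\label{tower2}
The tower is unfilled in $\rV[o]$.
\end{lemma}

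\begin{proof}
Let $z\sq\om$ be infinite. By Proposition~\ref{js}(a),
$z\in\rV[o_I]$ for a countable $I\in\rV$. Put $e'=e_I$. By CCC,
$z=f(o_I)$ for a Borel map $f$ coded in $\rV$. We may assume that all
values of $f$ are infinite subsets of $\om$.

Argue in $\rV$. Call $E\sq\om$ \emph{large} if some condition in
$\dQ_{e'}$ forces $f(\dot o)\sq^*E$. Conditions witnessing that two
almost disjoint sets are large are incompatible. So, by CCC, every
almost disjoint family of large sets is countable.

Largeness is absolute between $\rV$ and any transitive model $N$ of
$\ZFC^*$ that contains $E$, $e'$, an enumeration of $\dom e'$, and
the code of $f$. Indeed, by Proposition~\ref{js}(b), the image of a
witness in $N$ is a witness in $\rV$. Conversely, a $\rV$-generic
sequence $o'$ with $f(o')\sq^*E$ is $N$-generic, so some condition of
$N$ forces this relation.

By Lemma~\ref{ground}(iii), choose $\alpha>0$ such that
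$N=M_\alpha[a]$ contains $e'$, the enumeration, and the code of $f$.
Suppose that $F_\alpha$ is large. Then it is large in $N[F_\alpha]$.
By Lemma~\ref{ground}(ii), some $(m,E)\in\Ma(\dP_\alpha)$ forces over
$N$ that the generic set is large. Lemma~\ref{ad} gives uncountably
many almost disjoint generic sets $F$ obeying $(m,E)$. Each is large
in $N[F]$, hence in $\rV$. This is a contradiction.

So $F_\alpha$ is not large, and $z=f(o_I)\not\sq^*F_\alpha$.
\end{proof}

\begin{lemma}\label{nod2}
The real $a$ is not OD in $\rV[o]$.
\end{lemma}

\begin{proof}
Say that $q\in\dQ_e$ has \emph{type} $t$ if $t$ maps the support of
$q$ to $\om$ and, for each $\xi$ in the support, $q\res\xi$ forces
$q(\xi)\in R_{e(\xi)}^{t(\xi)}$. The conditions that have a type are
dense, by induction on the length of the iteration. Two conditions of
the same type are compatible, since a common extension can be built
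coordinate by coordinate.

Suppose that $a$ is the only solution in $\rV[o]$ of a formula
$\varphi$ with ordinal parameters. This is forced by a condition of
some type $t$. Then, in $\rV$, $a$ is the only real $x$ such that
some condition of type $t$ forces $\check x$ to be the only solution
of $\varphi$. Both $\dQ_e$ and $t$ are OD in $\rV$. This contradicts
Lemma~\ref{ground}(i).
\end{proof}

\begin{lemma}[in {$\rV[o]$}]\label{delta3}
All $\bD^1_3$ sets are measurable and have the Baire property.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the null ideal and $i=1$, or the meager ideal and
$i=2$. Let $A$ be $\Delta^1_3(z)$ for a real $z$, and let
$B_0\notin\mathcal I$ be Borel. We find a Borel set $B\sq B_0$,
$B\notin\mathcal I$, which modulo $\mathcal I$ is included in $A$ or
in its complement. This suffices, because a maximal disjoint family
of such sets $B$ is countable and covers $2^\om$ modulo $\mathcal I$.

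By density, there is $\alpha$ such that $e(\alpha)=i$, the model
$\rV[o\res\alpha]$ contains $z$ and a code of $B_0$, and
$o_\alpha\in B_0$. By symmetry assume $o_\alpha\in A$. Write
$A=\{x:\exists y\,\psi(x,y,z)\}$, where $\psi$ is $\Pi^1_2$.

By Proposition~\ref{js}(a), there is a countable $I\in\rV$,
$\alpha\in I$, such that $\rV[o_I]$ contains a witness $y$ for
$o_\alpha$, and $N=\rV[o_{I\cap\alpha}]$ contains $z$ and the code of
$B_0$. Put $I'=I\setminus(\alpha+1)$ and $e'=e_{I'}$. Then $o_\alpha$
is $R_i$-generic over $N$, and $o_{I'}$ is $\dQ_{e'}$-generic over
$N[o_\alpha]$. By Shoenfield absoluteness, $N[o_\alpha]$ satisfies
$\theta(o_\alpha)$, where $\theta(x)$ says:
\[
\text{some condition in $\dQ_{e'}$ forces }\exists y\,\psi(x,y,z).
\]
Hence there is a Borel set $B\sq B_0$, $B\notin\mathcal I$, coded in
$N$, such that $N[x]\models\theta(x)$ for all $x\in B$ that are
$R_i$-generic over $N$. Since $N$ has only $\aleph_1$ reals, the
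non-generic reals form a set in $\mathcal I$. It remains to show that
each generic $x\in B$ belongs to $A$.

Let $q\in(\dQ_{e'})^{N[x]}$ witness $\theta(x)$. Take $\beta>\alpha$
with $x\in W=\rV[o\res\beta]$. Then $\rV[o]$ is an extension of $W$
by the tail of the iteration. Given a condition in the tail, there is
a set $J\sq[\beta,\kappa)$ in $W$, lying above its support, with
$e_J=e'$. By parts (b) and (a) of Proposition~\ref{js}, $q$ has an
image with support in $J$. This image is compatible with the given
condition.

By density, there is therefore a set $J$ such that $o_J$ is the
sequence of a $(\dQ_{e'})^{N[x]}$-generic filter over $N[x]$
containing $q$. So $\exists y\,\psi(x,y,z)$ holds in $N[x][o_J]$. By
Shoenfield absoluteness it holds in $\rV[o]$, that is, $x\in A$.
\end{proof}

In $\rV[o]$, the $\Eo$-class of $a$ is the $\Pi^1_2$ set $X$ by
Lemmas~\ref{X} and~\ref{tower2}. It has no OD element by
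Lemma~\ref{nod2}. Lemma~\ref{delta3} gives the regularity required
in (II).

\hfill$\square$ (Theorem~\ref{main})

\section{The obstruction}

In this section \textbf{we argue in $\ZFC$}. We use Bell's theorem
\cite{Be}: given fewer than $\mathfrak p$ dense sets in a
$\sigma$-centered forcing, there is a filter meeting all of them.

\begin{proof}[Proof of Theorem~\ref{obs}]
Let $C\sq2^\om$ be a countable $\Pi^1_2$ set, and suppose that the
set $Y$ of its non-OD elements is non-empty. Then $Y$ is OD. Let a
real $r$ code an enumeration $\langle y_n\rangle_{n<\om}$ of $Y$.
Since $\om_1^{\rL[r]}\le\om_1\le\mathfrak p$, it suffices to refute
the assumption $\om_1^{\rL[r]}<\mathfrak p$.

Let $S\in\rL$ be the Shoenfield tree on $2\times\om_1$ for the
complement of $C$. Thus $x\in C$ iff the tree
\[
S(x)=\{t\in\om_1^{<\om}:(x\res|t|,t)\in S\}
\]
is well-founded. For $x\in C$, let $\rho_x(t)$ be the rank of $t$ in
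$S(x)$, or $-1$ if $t\notin S(x)$. For $t\in\om_1^{<\om}$ define an
equivalence relation on $Y$ by
\[
x\sim_tx'\quad\text{iff}\quad
x\res|t|=x'\res|t|\ \text{ and }\ \rho_x(t)=\rho_{x'}(t).
\]
Its classes are OD. Ranks are absolute, so the set
$\{(n,k):y_n\sim_ty_k\}$ belongs to $\rL[r]$. As $\rL[r]$ satisfies
CH, there are fewer than $\mathfrak p$ different relations $\sim_t$.

Let $Q$ be the forcing of all non-empty OD subsets of $Y$, ordered by
inclusion. It is $\sigma$-centered, because $Y$ is countable and the
conditions containing a given point form a centered set. No condition
is a singleton, because $Y$ has no OD elements. Hence the following
sets are dense in $Q$:
\begin{enumerate}
\item[$-$] for each relation $\sim_t$, the set of conditions included
in one of its classes;
\item[$-$] for each $x\in C$, the set of conditions all of whose
elements extend a common string $s\not\subset x$.
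\end{enumerate}
By Bell's theorem, some filter $G$ meets them all.

The sets of the first kind give a unique real $y$ such that, for each
$n$, some member of $G$ consists of extensions of $y\res n$. The sets
of the second kind give $y\notin C$.

For $t\in S(y)$, take $A_t\in G$ included in one $\sim_t$-class. Its
elements $x$ extend $y\res|t|$, so $t\in S(x)$, and they give the
same ordinal $\rho_x(t)$. Call this ordinal $\rho(t)$. If
$t\subsetneq t'$ belong to $S(y)$, pick $x\in A_t\cap A_{t'}$. Then
$\rho(t')=\rho_x(t')<\rho_x(t)=\rho(t)$. So $S(y)$ is well-founded,
and $y\in C$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Assumption (a) implies $\mathfrak p>\om_1$. For the other three,
suppose that $\om_1^{\rL[r]}=\om_1$ for some real $r$. Then there is
a non-measurable $\bS^1_3$ set, by Shelah \cite{Sh}. If in addition
all $\bS^1_2$ sets are measurable, then there is a $\bS^1_3$ rapid
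filter, by Raisonnier \cite{Ra}, and such a filter lacks the Baire
property (see \cite{BJ}). Finally, there is an uncountable $\bP^1_1$
set with no perfect subset \cite[Chapter~25]{Jech}. So each of
(a)--(d) contradicts the conclusion of Theorem~\ref{obs}.
\end{proof}

\end{document}
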